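\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\C P}
\newcommand{\XX}{\mathbb X}
\newcommand{\OO}{\mathbb O}
\newcommand{\xx}{\mathbf x}
\newcommand{\calF}{\mathcal F}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\dinv}{\mathsf d}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\Spc}{Spin$^c$}
\DeclareMathOperator{\Int}{Int}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Cuspidal curves via band moves]{Cuspidal curves of arbitrary genus via band moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
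Borodzik, Hedden and Livingston, and independently Bodn\'ar, Celoria and Golla, found two-sided
bounds for the semigroup counting function of a cuspidal plane curve of genus $g$. We give a short
proof by reduction to genus zero. The handles of the curve are removed one at a time, each by two
band moves, and the quantity to be bounded becomes a sum of $g$ terms equal to $0$ or $1$. The only
Floer theory needed is that of knots in $S^3$ and of rational homology spheres. We also show that
the lower bound follows from Clifford's theorem, with no Floer theory.
\end{abstract}

\maketitle

\section{Cuspidal curves}

Let $C\subset\CP^2$ be a reduced algebraic curve of degree $d$. It is \emph{cuspidal} if it has just
one branch at each of its singular points $z_1,\dots,z_n$. In that case $C$ is homeomorphic to a
closed surface of some genus $g$, and the link of $z_i$ is a knot $K_i$. The orders at $z_i$ of the
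restrictions to $C$ of holomorphic functions form a semigroup $S_i\subset\Z_{\ge0}$. If $\delta_i$
is the number of elements of $\Z_{\ge0}\setminus S_i$ and $\delta=\sum\delta_i$, the genus formula
reads
\begin{equation}\label{eq:genus}
\delta+g=\frac{(d-1)(d-2)}2 .
\end{equation}
(If $C$ is smooth, take for $z_1$ any point of $C$, so that $S_1=\Z_{\ge0}$.)

Put $R_i(k)=\#(S_i\cap[0,k))$ and, for $u\in\Z$,
\[
R(u)=\min\Big\{\sum_{i=1}^n R_i(k_i)\ :\ k_i\ge0,\ \ k_1+\dots+k_n\ge u\Big\}.
\]
The $R_i$ are nondecreasing, so for $u\ge0$ one may equally require $\sum k_i=u$, as is done
in~\cite{BHL}. For $u\le0$ we have $R(u)=0$. Our purpose is to give a simpler proof of the main
theorem of Borodzik, Hedden and Livingston~\cite[Theorem~1]{BHL}, which was obtained independently
by Bodn\'ar, Celoria and Golla~\cite{BCG}.

\begin{thm}\label{thm:main}
Every cuspidal curve of degree $d$ and genus $g$ in $\CP^2$ satisfies
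\begin{equation}\label{eq:main}
0\le R(jd-2b+1)-\frac{(j+1)(j+2)}2+b\le g
\end{equation}
for all integers $1\le j\le d-2$ and $0\le b\le g$.
\end{thm}

The case $g=0$ is due to Borodzik and Livingston~\cite{BL}. It rests on the fact that the complement
of a neighborhood of $C$ is then a rational homology ball. For $g>0$ the boundary of this
neighborhood has first Betti number $2g$. The proofs in~\cite{BHL,BCG}, and their extension to
non-cuspidal curves in~\cite{BLZ}, describe it as surgery on a knot in a connected sum of copies of
$S^1\times S^2$. They require the Floer complex of the Borromean knot together with its action of
$H_1$, a computation of the bottom and top correction terms of the surgery, and the inequality for
these invariants coming from semidefinite four-manifolds.

The proof below uses none of these. We enlarge a four-ball containing the singular points until it
contains all the genus of $C$. What remains of $C$ is a disk, so the argument for $g=0$ applies to
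the knot on the boundary of the enlarged ball. Each handle of $C$ that enters the ball changes this
knot by two band moves, and the effect of these is read off from the formula for the Alexander
filtration of a grid diagram.

What we believe to be new is this reduction; the tools applied to it are known. The genus zero
argument and the relation between semigroups and knot Floer homology come from~\cite{BL}. The
estimate for band moves is a case of a cobordism inequality of Bodn\'ar, Celoria and
Golla~\cite[Lemma~5.1]{BCG2}, which extends a genus bound of Rasmussen~\cite{Ras}; see
also~\cite{Cav,Zem}. In~\cite{BCG2} that inequality is deduced from the very computations we wish to
avoid, so we prove it directly, using Sarkar's description of a saddle in a grid diagram~\cite{Sar}.

For $b=0$, the left inequality in~\eqref{eq:main} was proved by a dimension count
in~\cite[Proposition~2]{FLMN}, and it is asked in~\cite{BHL} whether algebraic geometry gives it for
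other values of $b$. It does, for all of them.

\begin{thm}\label{thm:clifford}
The left inequality in~\eqref{eq:main} holds for cuspidal plane curves over any algebraically closed
field.
\end{thm}

This is proved in Section~\ref{sec:clifford}, which is not needed for Theorem~\ref{thm:main}. We do
not have a proof of the right inequality that avoids Floer theory. Example~\ref{ex:five} shows that
this inequality fails in characteristic five.

\section{Overview and notation}

Knots are oriented and lie in $S^3$, band moves respect orientations, and $\F=\Z/2\Z$.

\subsection{The invariants $V_m$}

The knot Floer complex $CFK^-(J)$ of a knot $J$ is a graded complex over $\F[U]$ with an increasing
filtration by subcomplexes $\calF_m$, $m\in\Z$, called the Alexander filtration~\cite{OSknot}. The
variable $U$ lowers the grading by two and the filtration level by one. The homology is $\F[U]$,
with $1$ in grading zero, and one sets
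\[
V_m(J)=\min\{k\ge0\ :\ U^k\text{ is represented by a cycle in }\calF_m\}.
\]
The \emph{$q$--trace} of $J$ is the four-ball with a two-handle attached along $J$ with framing $q$.
Its boundary is the surgery $S^3_q(J)$. We write $\dinv(Y,\spinc)$ for the correction term of a
\Spc\ rational homology sphere, and use the following standard facts.

\begin{itemize}
\item[(A)] The $V_m$ are concordance invariants, and $V_{-m}(J)=V_m(J)+m$; see~\cite{Ras},
\cite[Section~2]{NW} and~\cite[Section~2]{HLZ}.
\item[(B)] Let $q>0$ and $|m|\le q/2$. If $\spinc$ is the restriction to $S^3_q(J)$ of a \Spc\
structure on the $q$--trace whose first Chern class takes the value $q-2m$ on a generator of $H_2$,
then
\[
\dinv(S^3_q(J),\spinc)=\frac{(q-2m)^2-q}{4q}-2V_m(J).
\]
This is~\cite[Proposition~1.6]{NW}, combined with (A) when $m<0$.
\item[(C)] If $(Y,\spinc)$ bounds a \Spc\ rational homology ball, then
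$\dinv(Y,\spinc)=0$~\cite[Proposition~9.9]{OSabs}.
\end{itemize}

We also use two standard models for $CFK^-$: the grid complex, and the tensor product of staircases
for a connected sum of algebraic knots. They are recalled in Sections~\ref{ss:grid}
and~\ref{ss:stair}.

\subsection{The three steps}

Let $K=K_1\#\cdots\#K_n$, and put
\[
m_j=\frac{d(d-3)}2-jd .
\]
The first step connects $K$ to a knot whose invariants $V_{m_j}$ are known.

\begin{theorem}\label{thm:knots}
There are knots $J_0,\dots,J_g$ such that
\begin{enumerate}
\item $J_0$ is concordant to $K$;
\item $J_{i+1}$ is obtained from $J_i$ by band moves along two disjoint bands;
\item $V_{m_j}(J_g)=(j+1)(j+2)/2$ for $1\le j\le d-2$.
\end{enumerate}
\end{theorem}

The second compares consecutive knots of this sequence. Its hypothesis is symmetric in the two
knots, since a band move is undone by the dual band.

\begin{theorem}\label{thm:bands}
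If the knots $J$ and $J'$ are related by band moves along two disjoint bands, then for all $m\in\Z$,
\[
0\le V_m(J)-V_{m+1}(J')\le1 .
\]
\end{theorem}

The third, due to Borodzik and Livingston~\cite{BL}, translates the result into semigroups. We
include its short proof.

\begin{theorem}\label{thm:semigroup}
For all $u\in\Z$ we have $V_{\delta-u}(K)=R(u)$.
\end{theorem}

These results are proved in the next three sections and combined in Section~\ref{ss:proof}.

\section{A ball containing the genus of $C$, and its complement}

In this section we prove Theorem~\ref{thm:knots}.

\subsection{Construction of the knots $J_i$}

Choose a line that misses the points $z_i$ and is transverse to $C$, and identify its complement
with $\C^2$. Join small balls around $z_1,\dots,z_n$ in a chain, using thin neighborhoods of $n-1$
disjoint arcs in $C\cap\C^2$. This gives a smooth ball $B\subset\C^2$ such that $C\cap\partial B=K$
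and $C\cap B$ is a topological disk. Hence $F=C\setminus\Int B$ is a smooth connected surface of
genus $g$ with boundary $K$.

Let $B'\subset\C^2$ be a round ball, so large that it contains $B$ in its interior and the part of
$C$ outside it is a union of disjoint disks. By the disk theorem,
$B'\setminus\Int B\cong S^3\times[0,1]$. Choose the product structure so that the part of $F$ lying
there is in the usual normal form: first all the minima, then disjoint bands in a single level, then
all the maxima. (See~\cite{KSS}, or the proof of~\cite[Lemma~2.1]{Sar}.) Thus $F$ is built from a
collar of $K$ and some disks, the minima, by attaching bands and then capping off circles with
disks. Because the bands are disjoint, we may push them to different levels in any order we like.

Capping off circles does not affect connectedness, so some of the bands join the collar and the
minima in the pattern of a tree. Attach these first. The resulting surface is an annulus, that is, a
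concordance from $K$ to a knot $J_0$.

Suppose that we have reached a level at which $F$ is a knot $J_i$, and that the part $F_i$ of $F$
beyond this level has genus $g-i>0$. Two of the remaining bands must have their ends alternating
along $J_i$. Otherwise a collar of $J_i$ with all the remaining bands attached would be planar, and
$F_i$ would have genus zero. Attach two such bands next. The first splits $J_i$ into two components
and the second joins them again, so they form a genus one cobordism from $J_i$ to a knot $J_{i+1}$.

This produces knots satisfying (1) and (2). The last surface $F_g$ is connected, of genus zero, and
has one boundary component. It is therefore a disk.

\subsection{The invariants of $J_g$}

Here we follow~\cite{BL}. Let $N\subset\CP^2$ be the union of the ball bounded by the level of $J_g$
and a tubular neighborhood of the disk $F_g$. It is a trace of $J_g$, and $H_2(N)$ is generated by
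$[C]$, so the framing is $[C]\cdot[C]=d^2$. The inclusion $N\subset\CP^2$ is an isomorphism on
rational homology in degrees less than four. By duality, $\CP^2\setminus\Int N$ is a rational
homology ball.

Consider the \Spc\ structure on $\CP^2$ whose first Chern class is $2j+3$ times the hyperplane
class. This class takes the value $(2j+3)d=d^2-2m_j$ on $[C]$, and $|m_j|\le d^2/2$ for
$1\le j\le d-2$. By (B) and (C),
\[
0=\frac{(2j+3)^2-1}4-2V_{m_j}(J_g),
\]
which is (3). \qed

\section{Grid diagrams and band moves}

\subsection{The grid complex}\label{ss:grid}

A grid diagram of size $\ell$ is a subdivision of $[0,\ell]^2$ into unit squares, with two sets of
markings $\OO$ and $\XX$ at centers of squares, one of each kind in every row and every column. It
represents the link that runs horizontally from $O$ to $X$ and vertically from $X$ to $O$, with the
vertical segments on top. The grid complex is freely generated over $\F[U_1,\dots,U_\ell]$ by the
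graphs $\xx\subset\{0,\dots,\ell-1\}^2$ of permutations. We need only the following facts
from~\cite{MOS,MOST}.

\begin{itemize}
\item[(D)] The grading and the differential of the grid complex depend on $\OO$ alone. If the
diagram represents a knot $J$, the complex is filtered homotopy equivalent to $CFK^-(J)$, with
$U=U_1$. Here each $U_i$ lowers the filtration level by one, and $\xx$ has level
\begin{equation}\label{eq:A}
A(\xx)=\calJ(\xx,\XX)-\tfrac12\calJ(\XX,\XX)-\calJ(\xx,\OO)+\tfrac12\calJ(\OO,\OO)-\tfrac{\ell-1}2,
\end{equation}
where $\calJ(P,Q)$ is half the number of pairs $(p,q)\in P\times Q$ with $(p_1-q_1)(p_2-q_2)>0$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:bands}}

Following Sarkar~\cite{Sar}, consider the \emph{switch} of Figure~\ref{fig:switch}. It moves two $X$
markings from the northwest and southeast squares of a $2\times2$ block to the other two squares,
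and leaves $\OO$ alone. The left picture is the oriented resolution of the crossing in the right
picture, so the switch is a band move.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.7,
  mk/.style={fill=white,inner sep=1pt,font=\small}]
\draw[gray] (0,0) grid (2,2);
\draw[thick,->] (-1,1.5)--(0.5,1.5)--(0.5,2.9);
\draw[thick,->] (-1,0.5)--(1.5,0.5)--(1.5,2.9);
\node[mk] at (0.5,1.5) {$X$};
\node[mk] at (1.5,0.5) {$X$};
\fill (1,1) circle (2pt);
\draw[->] (3,1)--(4.2,1);
\begin{scope}[xshift=6cm]
\draw[gray] (0,0) grid (2,2);
\draw[thick] (-1,1.5)--(0.35,1.5);
\draw[thick,->] (0.65,1.5)--(1.5,1.5)--(1.5,2.9);
\draw[thick,->] (-1,0.5)--(0.5,0.5)--(0.5,2.9);
\node[mk] at (1.5,1.5) {$X$};
\node[mk] at (0.5,0.5) {$X$};
\fill (1,1) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{A switch. The dot is the center $c$ of the block.}\label{fig:switch}
\end{figure}

Any band can be shrunk and isotoped into this local form. Do so for both bands, and then make the
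rest of the knot diagram rectilinear, with vertical overcrossings and in general position. We obtain
grid diagrams for $J$ and $J'$ that differ by two switches. By (D), they define the \emph{same}
graded complex, with two filtrations $\calF_m$ and $\calF'_m$.

We compute the effect of one switch on~\eqref{eq:A}. Let $p$ be a lattice point other than the
center $c$ of the block, or one of the $X$ markings that do not move. Then the centers of the four
squares of the block all lie to the left of $p$, or all to the right, or all above, or all below.
The switch can be carried out by moving the two markings horizontally, and also by moving them
vertically. In one of these two descriptions each marking stays in its quadrant around $p$, so
$\calJ(\{p\},\XX)$ does not change. On the other hand, $\calJ(\{c\},\XX)$ increases by one, and so
does the contribution to $\calJ(\XX,\XX)$ of the two markings paired with each other. Hence the
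right side of~\eqref{eq:A} changes by $\frac12$ if $c\in\xx$, and by $-\frac12$ otherwise.

After two switches, every filtration level has changed by at most one. Therefore
$\calF_m\subset\calF'_{m+1}$, and
\[
V_{m+1}(J')\le V_m(J).
\]
In the same way $V_{-m}(J)\le V_{-m-1}(J')$, which by (A) says that $V_m(J)\le V_{m+1}(J')+1$. \qed

\section{Semigroups and the invariants $V_m$}

\subsection{The complex of a singular point}\label{ss:stair}

Fix $i$ and write $S_i$ as a union of intervals of integers,
\[
S_i=[s_0,s_1)\cup[s_2,s_3)\cup\dots\cup[s_{2r},s_{2r+1}),\qquad
0=s_0<s_1<\dots<s_{2r+1}=\infty .
\]
The Alexander polynomial of $K_i$ is $(1-t)\sum_{s\in S_i}t^s=\sum_{l=0}^{2r}(-1)^lt^{s_l}$;
see~\cite{Wall}. Algebraic knots are $L$--space knots~\cite{Hed}, so this polynomial determines the
knot Floer complex~\cite{OSlens}; see also~\cite[Section~4]{BL}. The result, together with the
connected sum formula~\cite[Theorem~7.1]{OSknot}, is as follows.

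\begin{itemize}
\item[(E)] Up to filtered homotopy equivalence, $CFK^-(K_i)$ is free over $\F[U]$ on generators
$x_0,\dots,x_{2r}$, where $x_l$ has filtration level $\delta_i-s_l$, the grading of $x_0$ is zero,
and
\[
\partial x_{2l}=0,\qquad \partial x_{2l+1}=U^{s_{2l+1}-s_{2l}}x_{2l}+x_{2l+2}.
\]
The complex $CFK^-(K)$ is the tensor product of these over $\F[U]$, with filtration levels added.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
Setting $\varepsilon_i(x_{2l})=U^{R_i(s_{2l})}$ and $\varepsilon_i(x_{2l+1})=0$ defines a chain map
$\varepsilon_i\colon CFK^-(K_i)\to\F[U]$. The tensor product $\varepsilon$ of these maps sends the
cycle $x_0\otimes\dots\otimes x_0$ to $1$, so it induces the identification of the homology of
$CFK^-(K)$ with $\F[U]$.

A monomial $U^ax_l$ in $CFK^-(K_i)$ has level $\delta_i-k_i$, where $k_i=s_l+a\ge0$. Its image under
$\varepsilon_i$ is divisible by $U^{R_i(k_i)}$, because $R_i(s_l+a)\le R_i(s_l)+a$. The subcomplex
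$\calF_{\delta-u}$ of $CFK^-(K)$ is spanned by products of such monomials with $\sum k_i\ge u$. Its
image under $\varepsilon$ is thus divisible by $U^{R(u)}$, and $V_{\delta-u}(K)\ge R(u)$.

Conversely, let $k_1,\dots,k_n$ attain the minimum defining $R(u)$. For each $i$ let $s$ be the
least element of $S_i$ with $s\ge k_i$, say $s\in[s_{2l},s_{2l+1})$. The cycle $U^{s-s_{2l}}x_{2l}$
has level $\delta_i-s\le\delta_i-k_i$ and image $U^{R_i(s)}=U^{R_i(k_i)}$. The product of these
cycles lies in $\calF_{\delta-u}$ and represents $U^{R(u)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

Take the knots of Theorem~\ref{thm:knots}. Apply Theorem~\ref{thm:bands} to each of the $b$ steps
from $J_g$ to $J_{g-b}$, and to each of the $g-b$ steps from $J_0$ to $J_{g-b}$. This gives
\begin{align*}
0&\le V_{m_j}(J_g)-V_{m_j+b}(J_{g-b})\le b,\\
0&\le V_{m_j+2b-g}(J_0)-V_{m_j+b}(J_{g-b})\le g-b .
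\end{align*}
Subtracting the first line from the second and adding $b$, we find
\begin{equation}\label{eq:V}
0\le V_{m_j+2b-g}(K)-\frac{(j+1)(j+2)}2+b\le g,
\end{equation}
since $J_0$ is concordant to $K$ and $V_{m_j}(J_g)=(j+1)(j+2)/2$. By the genus
formula~\eqref{eq:genus},
\[
m_j+2b-g=\delta-(jd-2b+1).
\]
So Theorem~\ref{thm:semigroup} turns~\eqref{eq:V} into~\eqref{eq:main}. \qed

\begin{remark}
As with the proof in~\cite{BHL}, the argument belongs to smooth topology. Inequality~\eqref{eq:V}
holds, with the same proof, for any closed connected oriented surface of genus $g$ and degree $d$ in
$\CP^2$ that is smoothly embedded apart from cones on knots $K_i$. To pass to~\eqref{eq:main} one
needs only that the $K_i$ are algebraic and that~\eqref{eq:genus} holds.
\end{remark}

\section{Clifford's theorem and the lower bound}\label{sec:clifford}

\subsection{Proof of Theorem~\ref{thm:clifford}}

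We add Clifford's theorem to the dimension count of~\cite[Proposition~2]{FLMN}. Let
$\nu\colon\widetilde C\to C$ be the normalization and let $p_i=\nu^{-1}(z_i)$. Choose
$k_1,\dots,k_n$ attaining the minimum defining $R(jd-2b+1)$, and put
\[
\calL=\nu^*\mathcal O(j)\otimes\mathcal O_{\widetilde C}\Big(-\sum k_ip_i\Big),
\qquad\text{so that}\qquad \deg\calL\le2b-1 .
\]
A cuspidal plane curve is irreducible and $j<d$, so the forms of degree $j$ inject into
$H^0(\nu^*\mathcal O(j))$. The order of such a form at $p_i$ belongs to $S_i$. Vanishing there to
order at least $k_i$ therefore imposes at most $R_i(k_i)$ linear conditions, and
\[
h^0(\calL)\ge\frac{(j+1)(j+2)}2-R(jd-2b+1).
\]
It remains to see that $h^0(\calL)\le b$, and we may assume $h^0(\calL)>0$. If $h^1(\calL)=0$, then
Riemann--Roch gives $h^0(\calL)\le2b-g\le b$. If $h^1(\calL)>0$, then Clifford's
theorem~\cite[Theorem~IV.5.4]{Har} gives $h^0(\calL)\le\frac12\deg\calL+1\le b+\frac12$. \qed

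\subsection{A degree six example in characteristic five}

The following curve belongs to a family studied by Pho and Shimada~\cite{PS}.

\begin{example}\label{ex:five}
In characteristic five, let $C$ be the projective closure of $y^5=f(x)$, where $f=x^6+2x^2$. It is
irreducible because $f$ is not a fifth power. The derivative $f'=x^5-x$ has five simple zeros, and
each gives a cusp with semigroup generated by $2$ and $5$. These cusps contribute $10$ to $\delta$,
so the sextic $C$ has genus zero and no other singular points. Each semigroup contains all even
nonnegative integers, so $R(u)\ge u/2$ and $R(7)\ge4$. The right inequality in~\eqref{eq:main} with
$j=1$ and $b=0$ would require $R(7)\le3$.
\end{example}

\end{document}
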